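# A short proof of the asymptotic stability in energy space of ground states of NLS in 1D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Cuccagna's theorem that even $H^1$ solutions starting near a stable ground state of a 1D NLS, with an internal mode of any order, split into a ground state and a free wave. The radiation and the internal mode are estimated together, by one virial inequality and a compactness argument for an ODE. No dispersive, smoothing or Strichartz estimate for the linearized operator is used.

## §1 Introduction

This note concerns the equation

$$iu_t+u_{xx}+\beta(|u|^2)u=0,\qquad (t,x)\in\mathbb R\times\mathbb R,\qquad u(0)=u_0,\tag{1.1}$$

under the hypotheses of Cuccagna [C].

- **(H1)** $\beta\in C^\infty(\mathbb R,\mathbb R)$ and $\beta(0)=\beta'(0)=0$.
- **(H2)** For some $p>1$, $|\partial_v^k\beta(v^2)|\lesssim|v|^{p-k-1}$ when $|v|\ge1$ and $k=0,1$.
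- **(H3)** For $\omega$ in an open interval $\mathcal O$ there is a $C^1$ family of ground states $\phi_\omega$, that is, of positive even $H^1$ solutions of $\phi''-\omega\phi+\beta(\phi^2)\phi=0$.
- **(H4)** $\frac d{d\omega}\|\phi_\omega\|_{L^2}^2>0$ on $\mathcal O$.
- **(H5)** $u_0$ is even.

The remaining hypotheses involve the linearization, which we let act on even functions:

$$H_\omega=\sigma_3\left[-\partial_x^2+\omega-\beta(\phi_\omega^2)-\beta'(\phi_\omega^2)\phi_\omega^2(1+\sigma_1)\right],\qquad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

- **(H6)** $H_\omega$ has a simple eigenvalue $\lambda(\omega)>0$, with $N\lambda(\omega)<\omega<(N+1)\lambda(\omega)$ for an integer $N\ge1$.
- **(H7)** The Fermi Golden Rule (FGR), stated below as Hypothesis 4.3, is satisfied.
- **(H8)** The only eigenvalues of $H_\omega$ are $0$ and $\pm\lambda(\omega)$. There is no resonance at $\pm\omega$: the equations $H_\omega\psi=\pm\omega\psi$ have no bounded solution $\psi\neq0$.

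Appendix B checks that the FGR as formulated in [C] implies Hypothesis 4.3.

**Theorem 1.1.** *Assume (H1)–(H8) and fix $\omega_0\in\mathcal O$. There are $\epsilon_0,C>0$ with the following property. If $\inf_\gamma\|u_0-e^{i\gamma}\phi_{\omega_0}\|_{H^1}<\epsilon<\epsilon_0$, then for some $\omega_+\in\mathcal O$, $\theta\in C^1(\mathbb R,\mathbb R)$ and $h_+\in H^1$ with $\|h_+\|_{H^1}\le C\epsilon$,*

$$\lim_{t\to+\infty}\|u(t)-e^{i\theta(t)}\phi_{\omega_+}-e^{it\partial_x^2}h_+\|_{H^1}=0.$$

This is Theorem 1.1 of [C]. The subject goes back to Soffer & Weinstein [SW] and Buslaev & Perelman [BP]. Gang Zhou & Sigal [GS] treated $N>1$. Cuccagna & Mizumachi [CM] treated finite energy data in dimension at least 3, and saw that orbital stability makes a sign condition in the FGR unnecessary.

The proof in [C] rests on the scattering theory of $H_\omega$ in [KS]. It uses Strichartz and smoothing estimates, wave operators, a comparison of spectral projections with $\sigma_3$, and a $t^{-3/2}$ estimate for outgoing waves. It also needs normal forms for the discrete modes.

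Two later simplifications are the work closest to this note.

- The refined profiles of Cuccagna & Maeda [CMa1] remove the normal forms, but keep the dispersive theory of the linearization.
- Their virial–Kato method [CMa2, CMa3], see also [CDM], gives local convergence for pure powers on the line. It combines a virial inequality of Kowalczyk, Martel & Muñoz [KMM] with smoothing estimates for the linearized group and a separate FGR estimate.

Martel [Ma] replaces smoothing by Darboux transformations and a second virial inequality, for an equation close to the cubic NLS.

We borrow the refined profile and the virial inequality. The step that appears to be new is Lemma 3.2, which replaces both the dispersive theory of $H_\omega$ and the FGR estimate. Let $f$ be the radiation and $z$ the amplitude of the internal mode. Up to small errors, $(f,z^{N+1},\bar z^{N+1})$ solves an autonomous *linear* system. Hypotheses (H7) and (H8) say that this system has no time harmonic solution with $f_x\in L^2$. By compactness, $z^{N+1}$ and the local norm of $f$ are then small compared with the norm of $f_x$ on a long interval. The virial inequality gives the opposite comparison, with a fixed constant. Together they give local decay. Scattering then follows from estimates for the free equation on odd functions.

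Some other ingredients have precedents. Local energy estimates in terms of the data at both ends of a time interval appear, for wave equations, in Metcalfe, Sterbenz & Tataru [MST]. The argument by contradiction in Lemma 3.2 is patterned on classical proofs of the limiting absorption principle. The passage from local decay to Strichartz bounds through the Christ–Kiselev lemma follows [RS, M].

We use the following notation. We set $\langle x\rangle=\sqrt{1+x^2}$, $\|f\|_{H^{k,s}}=\|\langle x\rangle^sf\|_{H^k}$ and $L^{2,s}=H^{0,s}$. The Schwartz class is $\mathcal S$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. Function spaces consist of even functions, except where derivatives or odd functions are explicitly involved. We write $g(u)=\beta(|u|^2)u$, with real differential $Dg$, and $B(s)=\int_0^s\beta$. For a scalar $r$ we put $\vec r={}^t(r,\bar r)$. These vectors are the fixed points of the conjugation $\mathcal C\psi=\sigma_1\bar\psi$.

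## §2 Linearization and set up

Equation (1.1) is locally well posed in $H^1$ and conserves mass and energy [Ca]. We need orbital stability [We1, GSS] with a linear bound, which is proved in Appendix A.

**Theorem 2.1.** *For $u_0$ as in Theorem 1.1 and $\epsilon_0$ small, the solution is global and*

$$\sup_t\,\inf_\gamma\|u(t)-e^{i\gamma}\phi_{\omega_0}\|_{H^1}\lesssim\epsilon.$$

We recall the standard description of the discrete spectrum. From the definitions,

$$H_\omega\vec r=\sigma_3\overrightarrow{\left(-r''+\omega r-Dg(\phi_\omega)r\right)},\qquad \mathcal CH_\omega=-H_\omega\mathcal C,\qquad H_\omega^*=\sigma_3H_\omega\sigma_3 .$$

By (H4) and [We2], the generalized kernel of $H_\omega$ is spanned by $\sigma_3\vec\phi_\omega$ and $\partial_\omega\vec\phi_\omega$. The eigenvalues $\lambda$ and $-\lambda$ have real eigenvectors $\xi={}^t(\xi_1,\xi_2)$ and $\sigma_1\xi$. These four vectors lie in $\mathcal S$ and form a basis of the range of the Riesz projection $P_d(\omega)$ associated with $\{0,\pm\lambda\}$. This projection has a Schwartz integral kernel and commutes with $\mathcal C$. The map

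$$J_\omega b=ib_0\sigma_3\vec\phi_\omega+b_1\partial_\omega\vec\phi_\omega+b_2\xi+\bar b_2\sigma_1\xi,\qquad b\in\mathbb R\times\mathbb R\times\mathbb C,\tag{2.1}$$

is a real isomorphism onto the vectors of $\operatorname{Ran}P_d(\omega)$ fixed by $\mathcal C$.

Set $P_c=1-P_d$. The essential spectrum of $H_\omega$ is $\mathbb R\setminus(-\omega,\omega)$. For $\tau$ outside this set, $H_\omega-\tau:H^{k+2,s}\to H^{k,s}$ is a compact perturbation of an invertible Fourier multiplier. So by (H6), (H8) and the Fredholm alternative, the operators

$$(H_\omega-j\lambda(\omega))^{-1}P_c(\omega),\qquad |j|\le N,\tag{2.2}$$

are well defined and preserve $\mathcal S$. The implicit function theorem in each $H^{k,s}$ shows that $\omega\mapsto\phi_\omega\in\mathcal S$ is smooth, because the operator $L_+$ of Appendix A is invertible on even functions. By perturbation theory, $\lambda$, $\xi$, $P_d$ and the operators (2.2) are smooth in $\omega$ as well.

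## §3 Spacetime estimates

Write $H=H_{\omega_0}$ and $P_d=P_d(\omega_0)$. In this section we fix $\Lambda>\omega_0$ and $G\in\mathcal S$ such that

$$(H-\Lambda)\psi=G\quad\text{has no solution }\psi\in\mathcal S.\tag{3.1}$$

Applying $\mathcal C$, we see that $(H+\Lambda)\psi=\mathcal CG$ has none either. For $U=(\psi,\zeta_+,\zeta_-)$ define

$$\mathbf HU=\big(H\psi+\zeta_+G-\zeta_-\mathcal CG,\ \Lambda\zeta_+,\ -\Lambda\zeta_-\big).$$

We use the Hilbert spaces $X^k=H^{k,-3}(\mathbb R,\mathbb C^2)\times\mathbb C^2$. The operator $\mathbf H:X^0\to X^{-2}$ is bounded.

**Lemma 3.1.** *Let $U=(\psi,\zeta_+,\zeta_-)\in X^0$ solve $\mathbf HU=\tau U$ with $\tau\in\mathbb R$. If $\psi'\in L^2$ and $P_d\psi=0$, then $U=0$.*

*Proof.* We have $\psi=O(\langle x\rangle^{1/2})$, so by the equation all derivatives of $\psi$ grow at most polynomially. Each component $y$ of $\psi$ therefore solves $y''+cy=q$, with $q\in\mathcal S$ and $c=\pm\tau-\omega_0$. Thus

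$$(c-k^2)\,\widehat{y'}(k)=\widehat{q'}(k).$$

Since $\widehat{y'}\in L^2$, the right side vanishes at each real zero of $c-k^2$, with at least the same multiplicity. Hence $y'$ is a Schwartz function and $\psi$ is bounded. If $\tau\ne\pm\omega_0$, then $y=(q-y'')/c$ shows that $\psi\in\mathcal S$.

If $\zeta_\pm\ne0$, then $\tau=\pm\Lambda$, $\zeta_\mp=0$ and $\psi\in\mathcal S$, which contradicts (3.1). So $\zeta_+=\zeta_-=0$ and $H\psi=\tau\psi$. Now (H8) gives $\psi\in\operatorname{Ran}P_d$, and so $\psi=0$. ∎

For $0<\kappa\le1$ let $\rho=\rho_\kappa=(1+\kappa|x|)^{-1}$. Then $\rho^{-1}\lesssim\langle x\rangle$ and $|\rho'|\le\rho$. By the fundamental theorem of calculus and the Leibniz rule we have, uniformly in $\kappa$,

$$\|\langle x\rangle^{-1/2}\rho\psi\|_{L^\infty}+\|\psi\|_{H^{1,-3}}\lesssim\|(\rho\psi)'\|_{L^2}+\|\psi\|_{L^{2,-3}}.\tag{3.2}$$

Below, time norms are taken on $[0,T]$, and the constants $C$ do not depend on $T$, $\delta$ or $\kappa$.

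**Lemma 3.2.** *Given $\delta>0$, the following holds for all sufficiently small $\kappa$. If $U=(\psi,\zeta_+,\zeta_-)\in C([0,T],H^1\times\mathbb C^2)$ satisfies $P_d\psi=0$ and $iU_t=\mathbf HU+\mathcal E$, then*

$$\|U\|_{L^2_tX^0}\le\delta\|(\rho\psi)_x\|_{L^2_tL^2_x}+C\kappa^{-1}\left(\|U(0)\|_{X^0}+\|U(T)\|_{X^0}+\|\mathcal E\|_{L^2_tX^0}\right).$$

*Proof.* We first prove a stationary estimate. For small $\kappa$, all $\tau\in\mathbb R$, and all $U\in H^1\times\mathbb C^2$ with $P_d\psi=0$, we claim that

$$\|U\|_{X^0}\le\delta\|(\rho\psi)'\|_{L^2}+\frac1{\kappa\langle\tau\rangle}\|(\mathbf H-\tau)U\|_{X^{-2}}.\tag{3.3}$$

Otherwise there are $\kappa_j\to0$, $\tau_j\in\mathbb R$ and $U_j$ with $P_d\psi_j=0$ and

$$\|U_j\|_{X^0}=1,\qquad\|(\rho_{\kappa_j}\psi_j)'\|_{L^2}\le\delta^{-1},\qquad\langle\tau_j\rangle^{-1}(\mathbf H-\tau_j)U_j\to0\ \text{ in }X^{-2}.$$

By (3.2) and the Arzelà–Ascoli theorem, a subsequence of $\rho_{\kappa_j}\psi_j$ converges locally uniformly to some $\psi$ with $\psi'\in L^2$. Since $\rho_{\kappa_j}\to1$, also $\psi_j\to\psi$ pointwise. By (3.2), $|\psi_j|\lesssim_\delta\langle x\rangle^{3/2}$, so dominated convergence gives $\psi_j\to\psi$ in $L^{2,-3}$. Along a further subsequence, $U_j\to U$ in $X^0$, with $\|U\|_{X^0}=1$ and $P_d\psi=0$.

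If $|\tau_j|\to\infty$, the boundedness of $\mathbf H$ forces $U_j\to0$ in $X^{-2}$, which is impossible. So we may assume $\tau_j\to\tau$. Then $\mathbf HU=\tau U$, contradicting Lemma 3.1. This proves (3.3).

For the time dependent problem, set $\widehat U(\tau)=\int_0^Te^{i\tau t}U(t)\,dt$ and define $\widehat{\mathcal E}$ in the same way. Integration by parts gives

$$(\mathbf H-\tau)\widehat U(\tau)=ie^{i\tau T}U(T)-iU(0)-\widehat{\mathcal E}(\tau).$$

Apply (3.3) to $\widehat U(\tau)$ and take the $L^2_\tau$ norm. The lemma follows from Plancherel's theorem and $\langle\tau\rangle^{-1}\in L^2\cap L^\infty$. ∎

The next lemma is a version of the first virial inequality of [KMM].

**Lemma 3.3.** *Let $h\in C([0,T],H^1)$ solve $ih_t+h_{xx}+g(h)=F$, with $F\in C([0,T],L^{2,3})$. If $\kappa$ and $\|h\|_{L^\infty_tH^1}$ are below a fixed small constant, then*

$$\|(\rho h)_x\|_{L^2_tL^2_x}\le C\left(\kappa^{-1/2}\|h\|_{L^\infty_tH^1}+\|h\|_{L^2_tL^{2,-3}}+\|F\|_{L^2_tL^{2,3}}\right).$$

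*Proof.* Put $v=\rho h$ and $\chi=x\rho$, so that $\chi\in W^{2,\infty}$, $\chi'=\rho^2$ and $|\chi|\le\kappa^{-1}$. The functional $I=\operatorname{Im}\int\chi\bar hh_x$ satisfies $|I|\le\kappa^{-1}\|h\|_{H^1}^2$. The usual virial computation, justified by mollifying in $x$, gives

$$\dot I=2\operatorname{Re}\int\rho h_x\bar v_x+\int\rho^2\left(B(|h|^2)-\beta(|h|^2)|h|^2\right)+\operatorname{Re}\int\bar F\,(2\chi h_x+\chi'h).$$

The first term equals

$$2\|v_x\|_{L^2}^2-\int\frac{\rho'}\rho(|v|^2)_x=2\|v_x\|_{L^2}^2+\kappa^2\|\rho v\|_{L^2}^2-2\kappa|v(0)|^2,$$

and $|v(0)|\lesssim\|v_x\|_{L^2}+\|h\|_{L^{2,-3}}$ by (3.2).

For the second term we argue as in [OT]. Since $\rho$ decreases in $|x|$,

$$|v(x)|^2\le2\int_{|y|\ge|x|}|v||v_y|\,dy\le2\rho(x)\|h\|_{L^2}\|v_x\|_{L^2}.$$

By (H1), the second term is therefore bounded by a constant times

$$\int\rho^2|h|^6\le\big\|\rho|h|^2\big\|_{L^\infty}^2\|h\|_{L^2}^2\le4\|h\|_{L^2}^4\|v_x\|_{L^2}^2 .$$

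In the third term, $2\chi h_x+\chi'h=2xv_x+(1+2\kappa|x|)\rho^2h$, and $(1+2\kappa|x|)\rho^2\le1$. So this term is bounded by $2\|F\|_{L^{2,3}}(\|v_x\|_{L^2}+\|h\|_{L^{2,-3}})$.

Under the smallness assumptions we obtain

$$\dot I\ge\|v_x\|_{L^2}^2-C\|h\|_{L^{2,-3}}^2-C\|F\|_{L^{2,3}}^2 ,$$

and it remains to integrate in $t$. ∎

The last lemma concerns only the free equation.

**Lemma 3.4.** *Let $iw_t+w_{xx}=F_1+F_2$, where $w$, $F_1$ and $F_2$ are odd in $x$. Then*

$$\|w\|_{L^4_tL^\infty_x}\le C\left(\|w(0)\|_{L^2}+\|F_1\|_{L^1_tL^2}+\|F_2\|_{L^2_tL^{2,3}}\right).$$

*If the right side is finite for $T=\infty$, then $e^{-it\partial_x^2}w(t)$ converges in $L^2$ as $t\to+\infty$.*

*Proof.* The contributions of $w(0)$ and $F_1$ are covered by the free Strichartz estimate $\|e^{it\partial_x^2}w_0\|_{L^4_tL^\infty_x}\lesssim\|w_0\|_{L^2}$, see [Ca].

For odd $w_0=\int_0^\infty\sin(kx)\alpha(k)\,dk$, Plancherel's theorem in the variable $k^2$ gives

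$$\int_{\mathbb R}|e^{it\partial_x^2}w_0(x)|^2dt=\pi\int_0^\infty\frac{\sin^2(kx)}k|\alpha(k)|^2dk\lesssim|x|\,\|w_0\|_{L^2}^2 .$$

Hence $\|e^{it\partial_x^2}w_0\|_{L^2(\mathbb R,L^{2,-3})}\lesssim\|w_0\|_{L^2}$. By duality, for every interval $K$,

$$\Big\|\int_Ke^{-is\partial_x^2}F_2(s)\,ds\Big\|_{L^2}\lesssim\|F_2\|_{L^2(K,L^{2,3})}.$$

With Duhamel's formula, this proves the convergence statement. It also shows that $F_2\mapsto\int_0^Te^{i(t-s)\partial_x^2}F_2(s)\,ds$ is bounded from odd functions in $L^2_tL^{2,3}$ to $L^4_tL^\infty_x$.

The Christ–Kiselev lemma [CK] states that an integral operator bounded from $L^p_t$ to $L^q_t$, with Banach space values and $p<q$, stays bounded when the integral is restricted to $s<t$. Since $2<4$, the estimate follows. ∎

## §4 Proof of Theorem 1.1

We prove the following more detailed statement. The profile $\Psi(\omega,z)=\phi_\omega+O(|z|)$ is constructed in §4.1.

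**Theorem 4.1.** *In the setting of Theorem 1.1 we can write $u=e^{i\theta}(\Psi(\omega,z)+f)$, with $\theta,\omega,z$ of class $C^1$ in $t\in\mathbb R$, so that on $[0,\infty)$*

$$\|z^{N+1}\|_{L^2_t}+\|f\|_{L^\infty_tH^1\cap L^2_tH^{1,-3}\cap L^4_tW^{1,\infty}}\le C\epsilon .$$

*As $t\to+\infty$, we have $z(t)\to0$, $\omega(t)\to\omega_+\in\mathcal O$, and $e^{-it\partial_x^2}e^{i\theta(t)}f(t)\to h_+$ in $H^1$.*

Theorem 1.1 follows at once, with $\|h_+\|_{H^1}\le\|f\|_{L^\infty_tH^1}\le C\epsilon$.

### §4.1 Expansion of the profile

Given a function $\Psi(\omega,z)$ with values in $\mathcal S$, and $a\in\mathbb R\times\mathbb R\times\mathbb C$, set

$$D\Psi\,a=ia_0\Psi+a_1\partial_\omega\Psi+a_2\partial_z\Psi+\bar a_2\partial_{\bar z}\Psi,\qquad\mathcal R=-\Psi_{xx}-g(\Psi)-iD\Psi\,a .$$

Thus $\mathcal R$ measures the failure of $e^{i\theta}\Psi(\omega,z)$ to solve (1.1) when $(\dot\theta,\dot\omega,\dot z)=a$. The expansions below hold in every seminorm of $\mathcal S$, uniformly for $\omega$ near $\omega_0$. The next lemma is a basic form of the refined profile of [CMa1].

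**Lemma 4.2.** *There are polynomials $\Psi(\omega,z)$ and $a(\omega,z)$ in $(z,\bar z)$, and a vector $G_\omega\in\mathcal S\cap\operatorname{Ran}P_c(\omega)$, all smooth in $\omega$, such that*

$$\Psi=\phi_\omega+z\xi_1+\bar z\xi_2+O(|z|^2),\qquad a=(\omega,0,-i\lambda(\omega)z)+O(|z|^2),\tag{4.1}$$

$$\sigma_3\vec{\mathcal R}=z^{N+1}G_\omega-\bar z^{N+1}\mathcal CG_\omega+O(|z|^{N+2}).\tag{4.2}$$

*Proof.* The explicit terms in (4.1) give $\mathcal R=O(|z|^2)$, by the equations for $\phi_\omega$ and $\xi$. Suppose that for some $2\le k\le N+1$ we have reached

$$\sigma_3\vec{\mathcal R}=\sum_{m+n=k}z^m\bar z^nR_{m,n}+O(|z|^{k+1}).$$

Since $\mathcal C$ changes the sign of the left side, $\mathcal CR_{m,n}=-R_{n,m}$.

Add $\sum_{m+n=k}z^m\bar z^n\psi_{m,n}$ to $\vec\Psi$, and add to $a$ a homogeneous polynomial $b$ of degree $k$. By (4.1), no term of lower degree appears in $\sigma_3\vec{\mathcal R}$, and its part of degree $k$ becomes

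$$\sum_{m+n=k}z^m\bar z^n\left[R_{m,n}+(H_\omega-(m-n)\lambda)\psi_{m,n}\right]-iJ_\omega b.\tag{4.3}$$

Using (2.1) and (2.2), choose

$$J_\omega b=-iP_d(\omega)\sum_{m+n=k}z^m\bar z^nR_{m,n},$$

$$\psi_{m,n}=-(H_\omega-(m-n)\lambda)^{-1}P_c(\omega)R_{m,n}\quad\text{for }|m-n|\le N,$$

and $\psi_{N+1,0}=\psi_{0,N+1}=0$. These choices are admissible, because the vector prescribed for $J_\omega b$ is fixed by $\mathcal C$, and $\mathcal C\psi_{m,n}=\psi_{n,m}$.

For $k\le N$ they make (4.3) vanish. For $k=N+1$ they give (4.2), with $G_\omega=P_c(\omega)R_{N+1,0}$. ∎

From now on $G=G_{\omega_0}$ and $\Lambda=(N+1)\lambda(\omega_0)$. By (H6), $\Lambda>\omega_0$. We can now state (H7).

**Hypothesis 4.3 (FGR).** *The equation $(H_{\omega_0}-\Lambda)\psi=G$ has no solution $\psi\in\mathcal S$.*

This is (3.1), so the results of §3 apply.

### §4.2 Nonlinear estimates

We choose the parameters by requiring

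$$u=e^{i\theta}(\Psi(\omega,z)+f),\qquad P_d\vec f=0,$$

where $P_d=P_d(\omega_0)$ is fixed. At $u=\phi_{\omega_0}$ and $(\theta,\omega,z)=(0,\omega_0,0)$, the differential of $P_d\vec f$ in $(\theta,\omega,z)$ is the isomorphism $-J_{\omega_0}$. The implicit function theorem, gauge invariance and Theorem 2.1 therefore give such a decomposition for all $t$, with

$$|\omega-\omega_0|+|z|+\|f\|_{H^1}\lesssim\epsilon.\tag{4.4}$$

The parameters are $C^1$ in $t$, because $u\in C^1(\mathbb R,H^{-1})$ and $P_d$ has a Schwartz kernel.

Put

$$\mu=(\dot\theta,\dot\omega,\dot z)-a(\omega,z),\qquad Q=g(\Psi+f)-g(\Psi)-g(f).$$

Then (1.1) reads

$$if_t+f_{xx}+g(f)=\dot\theta f+F,\qquad F=\mathcal R-Q-iD\Psi\,\mu.\tag{4.5}$$

Finally, set

$$Z=z^{N+1},\qquad U=(\vec f,Z,\bar Z),\qquad Y(t)=\|U(t)\|_{X^0}\approx\|f\|_{L^{2,-3}}+|z|^{N+1}.$$

**Lemma 4.4.** *We have $iU_t=\mathbf HU+\mathcal E$, and at each time*

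$$\|\mathcal E\|_{X^0}+|\mu|\lesssim\epsilon Y,\qquad\|F\|_{L^{2,3}}\lesssim Y,\qquad\|F_x\|_{L^{2,3}}\lesssim Y+\|f\|_{H^{1,-3}}.$$

*Proof.* Write $Q=\int_0^1[Dg(\Psi+sf)-Dg(sf)]f\,ds$. Since $Dg(0)=0$, we have $Dg(p+q)-Dg(p)-Dg(q)=O(|p||q|)$ on bounded sets. With (4.4), this gives for every $M$

$$|Q-Dg(\phi_{\omega_0})f|\lesssim_M\epsilon\langle x\rangle^{-M}|f|,\qquad|Q_x|\lesssim_M\langle x\rangle^{-M}(|f|+|f_x|).\tag{4.6}$$

The vector form of (4.5) is

$$i\vec f_t=H\vec f+ZG-\bar Z\mathcal CG-i\overrightarrow{D\Psi\,\mu}+E,\tag{4.7}$$

where

$$E=\sigma_3\vec e+\big(\sigma_3\vec{\mathcal R}-ZG+\bar Z\mathcal CG\big),\qquad e=(\dot\theta-\omega_0)f-g(f)-\big(Q-Dg(\phi_{\omega_0})f\big).$$

We have $|\dot\theta-\omega_0|\lesssim|\mu|+\epsilon$. So (4.2), (4.4) and (4.6) yield $\|E\|_{L^{2,-3}}\lesssim\epsilon(Y+|\mu|)$.

The projection $P_d$ annihilates all terms of (4.7) except the last two. Moreover $P_d\overrightarrow{D\Psi\,\mu}=J_{\omega_0}\mu+O(\epsilon|\mu|)$. Hence $|\mu|\lesssim\epsilon(Y+|\mu|)$, and so $|\mu|\lesssim\epsilon Y$. This also bounds the first component of $\mathcal E$. For the other two, (4.1) and (4.4) give

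$$i\dot Z-\Lambda Z=(N+1)z^N\big(i\dot z-\lambda(\omega_0)z\big)=O(\epsilon|Z|+|\mu|)=O(\epsilon Y).$$

The bounds on $F$ follow from (4.2), (4.6) and the bound on $\mu$. ∎

**Lemma 4.5.** *For $\epsilon_0$ small, $Y(t)\to0$ as $t\to+\infty$, and*

$$\|Y\|_{L^2(0,\infty)}+\|f\|_{L^2((0,\infty),H^{1,-3})}+\|F\|_{L^2((0,\infty),H^{1,3})}\lesssim\epsilon.\tag{4.8}$$

*Proof.* By (4.5), the function $h=e^{i\theta}f$ solves

$$ih_t+h_{xx}+g(h)=e^{i\theta}F.\tag{4.9}$$

Apply Lemma 3.2 to $U$ and Lemma 3.3 to $h$. By (4.4) and Lemma 4.4, on any interval $[0,T]$,

$$\|Y\|_{L^2_t}\le\sqrt2\,\delta\,\|(\rho f)_x\|_{L^2_tL^2_x}+C\kappa^{-1}\epsilon\,\big(1+\|Y\|_{L^2_t}\big),$$

$$\|(\rho f)_x\|_{L^2_tL^2_x}\le C\big(\kappa^{-1/2}\epsilon+\|Y\|_{L^2_t}\big).$$

All these norms are finite, and $C$ is independent of $\delta,\kappa,\epsilon,T$. Fix $\delta$ with $\sqrt2\,C\delta\le\frac14$. Then fix $\kappa$ as required by Lemmas 3.2 and 3.3. Finally take $\epsilon_0$ with $C\kappa^{-1}\epsilon_0\le\frac14$. We obtain

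$$\|Y\|_{L^2_t}+\|(\rho f)_x\|_{L^2_tL^2_x}\lesssim\epsilon$$

uniformly in $T$. Now (4.8) follows from (3.2) and Lemma 4.4.

The function $Y^2$ is Lipschitz, because $f$ is bounded in $H^1$, $f_t$ is bounded in $H^{-1}$, and $\dot z$ is bounded. Being integrable, it tends to $0$. ∎

### §4.3 Scattering

*End of the proof of Theorem 4.1.* The functions $w=\tanh(x)\,h$ and $h_x$ are odd. By (4.9),

$$(i\partial_t+\partial_x^2)w=-\tanh(x)g(h)+\left[\tanh(x)e^{i\theta}F+2\tanh'(x)h_x+\tanh''(x)h\right],$$

$$(i\partial_t+\partial_x^2)h_x=-\partial_x\big(g(h)\big)+\left[e^{i\theta}F_x\right].$$

By (4.8), the terms in square brackets are $O(\epsilon)$ in $L^2_tL^{2,3}$.

Let $S(T)=\|h\|_{L^4((0,T),W^{1,\infty})}$. By (H1) and (4.4),

$$\|g(h)\|_{L^1_tH^1}\lesssim\epsilon\|h\|_{L^4_tL^\infty_x}^4,$$

and this is finite for finite $T$. Moreover $\|h\|_{L^\infty}\lesssim\|w\|_{L^\infty}+\|f\|_{H^{1,-3}}$. The last term is $O(\epsilon)$ in $L^2_t\cap L^\infty_t$, hence in $L^4_t$. Lemma 3.4, applied to $w$ and $h_x$, now shows that $S(T)$ is finite and

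$$S(T)\lesssim\epsilon+\epsilon S(T)^4 .$$

Since $S$ is continuous and $S(0)=0$, we get $S(\infty)\lesssim\epsilon$. With (4.4) and (4.8), this proves the estimate in Theorem 4.1.

In particular $g(h)\in L^1((0,\infty),H^1)$. By Lemma 3.4, both $e^{-it\partial_x^2}w$ and $e^{-it\partial_x^2}h_x$ converge in $L^2$. To recover $h$ from $w$, note that

$$\|h-\operatorname{sgn}(x)w\|_{L^2}\lesssim Y(t)\to0 .$$

The explicit kernel of the free group gives, for $t>0$,

$$e^{-it\partial_x^2}\operatorname{sgn}(x)\,e^{it\partial_x^2}=e^{-ix^2/4t}\operatorname{sgn}(-i\partial_x)\,e^{ix^2/4t}.$$

These unitary operators converge strongly as $t\to+\infty$. Hence $e^{-it\partial_x^2}h$ converges in $L^2$. Since its derivative converges too, it has a limit $h_+$ in $H^1$.

Finally, $Y\to0$ gives $z\to0$ and $\langle\Psi,f\rangle\to0$. By conservation of mass,

$$\|\phi_{\omega(t)}\|_{L^2}^2\to\|u_0\|_{L^2}^2-\|h_+\|_{L^2}^2 .$$

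By (4.4), $\omega(t)$ stays in a compact subinterval of $\mathcal O$. So (H4) implies $\omega(t)\to\omega_+\in\mathcal O$. ∎

## Appendix A. Proof of Theorem 2.1

Let $\phi=\phi_{\omega_0}$ and

$$L_-=-\partial_x^2+\omega_0-\beta(\phi^2),\qquad L_+=L_--2\beta'(\phi^2)\phi^2.$$

We have $L_-\phi=0$ with $\phi>0$, and $L_+\phi'=0$ with $\phi'$ vanishing only at $0$. By Sturm theory, $L_-\ge0$ has kernel spanned by $\phi$, while $L_+$ has exactly one negative eigenvalue and no even kernel. Under these conditions and (H4), Weinstein [We1, We2] proved that

$$\langle L_\pm r,r\rangle\gtrsim\|r\|_{H^1}^2\qquad\text{for real even }r\perp\phi .$$

Consequently, for $K$ large, $\langle L_+r,r\rangle+8K\langle r,\phi\rangle^2\gtrsim\|r\|_{H^1}^2$ for all real even $r$.

Consider the conserved quantity

$$W(u)=\mathcal A(u)-\mathcal A(\phi)+K\left(\|u\|_{L^2}^2-\|\phi\|_{L^2}^2\right)^2,\qquad\mathcal A(u)=\frac12\int\left(|u_x|^2+\omega_0|u|^2-B(|u|^2)\right).$$

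Suppose $d(u)=\inf_\gamma\|u-e^{i\gamma}\phi\|_{H^1}$ is small. Taking $\gamma=\arg\int u\phi$, we can write $u=e^{i\gamma}(\phi+r_1+ir_2)$, with $r_1,r_2$ real, $r_2\perp\phi$ and $\|r_1+ir_2\|_{H^1}\approx d(u)$. Since $\mathcal A'(\phi)=0$,

$$W(u)=\tfrac12\langle L_+r_1,r_1\rangle+4K\langle r_1,\phi\rangle^2+\tfrac12\langle L_-r_2,r_2\rangle+O(d(u)^3)\approx d(u)^2 .$$

Conservation of $W$ and continuity in $t$ give $d(u(t))\lesssim d(u_0)$ on the interval of existence. The $H^1$ norm is then bounded, so the solution is global. ∎

## Appendix B. The FGR of [C] implies Hypothesis 4.3

This appendix only compares definitions. In §4.1 of [C] the solution is written as $u=e^{i\Theta}(\phi_\omega+r)$, with

$$\vec r=z\xi+\bar z\sigma_1\xi+\sum_{2\le m+n\le N}z^m\bar z^n\widetilde\psi_{m,n}(\omega)+f_N,\qquad\widetilde\psi_{m,n},\,f_N\in\operatorname{Ran}P_c(\omega).$$

The $\widetilde\psi_{m,n}$ are chosen so that, once the modulation equations are substituted, the terms of $i\partial_tf_N$ not containing $f_N$ are

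$$\sum_{m+n=N+1}z^m\bar z^nR^{(N)}_{m,n}(\omega)+O(|z|^{N+2}),\tag{B.1}$$

with real $R^{(N)}_{m,n}$. Hypothesis 4.2 of [C] requires in particular that

$$\Gamma(\omega_0,\omega_0)=\operatorname{Im}\left\langle A\,(H-\Lambda-i0)^{-1}P_cR^{(N)}_{N+1,0},\ \sigma_3\xi\right\rangle\ne0,\tag{B.2}$$

where $A(x)$ is a certain real, rapidly decreasing matrix.

We first identify the source term. Set $f_N=0$ in the ansatz and in the modulation equations. This gives a pair $(\widetilde\Psi,\widetilde a)$ of the form (4.1), for which $\sigma_3\vec{\mathcal R}$ equals (B.1). For each $k\le N$ there is only one choice of $b$ and of $\psi_{m,n}\in\operatorname{Ran}P_c(\omega)$ that makes (4.3) vanish. By induction, $(\widetilde\Psi,\widetilde a)$ and $(\Psi,a)$ agree up to degree $N$. Neither profile has a $z^{N+1}$ term in vector form. Applying $P_c$ to (4.3) with $k=N+1$ therefore gives

$$G=P_cR^{(N)}_{N+1,0}(\omega_0).$$

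Suppose now that Hypothesis 4.3 fails, so that $G=(H-\Lambda)\psi$ with $\psi\in\mathcal S$. Since $H$ and $G$ are real, we may take $\psi$ real. For $\eta>0$,

$$(H-\Lambda-i\eta)^{-1}G=\psi+i\eta\,(H-\Lambda-i\eta)^{-1}\psi .$$

The boundary value in (B.2) is defined by the limiting absorption principle: on Schwartz functions, $(H-\Lambda-i\eta)^{-1}$ converges in $L^{2,-s}$, for $s$ large, as $\eta\downarrow0$; see [BP, KS]. So the last term tends to $0$, and $(H-\Lambda-i0)^{-1}G=\psi$ is real. Then $\Gamma(\omega_0,\omega_0)=0$, which contradicts (B.2). ∎
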